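\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A short proof of the Naranjo--Pirola bounds\\
for rational maps between varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naranjo and Pirola bounded the number of dominant rational maps between two
$n$-dimensional varieties of general type when the canonical image of the
target has dimension at least $n-1$. We obtain their bounds for curves, for
surfaces and for arbitrary $n$ from one sharper inequality. Its proof consists
of two short lemmas, one on a shortest lattice vector and one on a Jacobian
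determinant. With one further argument we also prove their bound for
threefolds, without its hypothesis on the bicanonical map.
\end{abstract}

\section{Introduction}

By a theorem of de Franchis \cite{dF}, there are only finitely many
non-constant morphisms between two curves of genus at least $2$. Kobayashi and
Ochiai \cite{KO} extended this to the set
$$
M(X,Z)=\{f:X\dashrightarrow Z \mid f \text{ rational and dominant}\},
$$
where $X,Z$ are varieties of general type of the same dimension $n$. We are
interested in explicit bounds for its cardinality $m(X,Z)$.

For curves, Martens \cite{Ma} and Kani \cite{Ka} found bounds by letting the
maps act on homology. Tanabe \cite{Ta1} saw that it is enough to follow one
shortest integral class, because few maps can have the same pull-back of a
holomorphic form. Later work on curves includes \cite{Ta2,CF,Ta3}. In higher
dimension, Bandman and Dethloff \cite{BD} and Heier \cite{He} gave bounds for
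manifolds with ample canonical bundle by projective methods.

Naranjo and Pirola \cite{NP} carried Tanabe's method to higher dimension by
means of the transcendental lattice. They count the actions on this lattice in
three ways: by packing vectors for curves, by packing pairs of vectors for
surfaces and threefolds, and by a torsion lemma in general. To count the maps
with a given action they fibre the varieties and estimate the genus and the
number of components of the fibres.

We keep their division into a lattice part and a geometric part, and shorten
both. The ideas are as follows.

Given a set of maps of the same degree, we sort them by their value on a
shortest lattice vector \emph{on which they do not all agree}. The maps in each
resulting subset agree on more holomorphic $n$-forms than before. This step is
done once for curves, twice for surfaces and $p_g(Z)$ times in general. It
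replaces the three lattice counts of \cite{NP}, and no torsion lemma is needed.
The distance estimate in it adapts \cite[Propositions 3.3 and 4.6]{NP}, and the
packing argument is Kani's. Successive minima are used in a related way for
curves in \cite{Ta3}.

Once the maps agree on enough forms, they respect a fibration in curves, as in
\cite{NP}. We apply Tanabe's local count to a whole fibre, connected or not,
and we bound the result point by point with the identity \eqref{jac}. This
replaces the estimates of genera and of numbers of components.

The preliminaries are collected in \S2, and the lattice part is \S3. To state
the results, put
$$
P(a,e)=(a+1)^e-(a-1)^e,\qquad \rho=K_X^n/K_Z^n,
$$
and let $\tau\le b_n(X)$ be the rank of the transcendental lattice of $X$. All
varieties are smooth, irreducible and projective over $\mathbb C$. In \S4 we
prove:

\begin{theorem}\label{main}
Let $X,Z$ be $n$-dimensional varieties of general type with $K_X,K_Z$ nef and
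$\dim\varphi_{|K_Z|}(Z)\ge n-1$. Put $k=n$ if $n\le2$, and $k=p_g(Z)$
otherwise. Then
$$
m(X,Z)\le (n+1)\,K_X^n\,\rho\,P(2\rho,\tau)^k .
$$
\end{theorem}

This contains Theorems 1.1, 1.2 and 1.5 of \cite{NP}, which are the following
three statements. (We number the results of \cite{NP} as in its arXiv version.)

\begin{corollary}\label{np}
Let $X,Z$ be $n$-dimensional varieties of general type with $K_X,K_Z$ nef.
\begin{enumerate}
\item[a)] If $n=1$, then $m(X,Z)\le4(g(X)-1)\,\rho\,P(2\rho,2g(X))$.
\item[b)] If $n=2$ and $p_g(Z)\ge2$, then
$m(X,Z)\le4(K_X^2)^2P(4\sqrt2\,\rho,2b_2(X)-2)$.
\item[c)] If $\dim\varphi_{|K_Z|}(Z)\ge n-1$, then
$m(X,Z)\le2n(K_X^n)^2(2\rho+1)^{b_n(Z)b_n(X)}$.
\end{enumerate}
\end{corollary}

Section 5 is not needed for these results. It treats the remaining theorem of
Naranjo and Pirola, \cite[Theorem 1.4]{NP}, without their assumption that
$\dim\varphi_{|2K_Z|}(Z)\ge2$. It also covers a case that their argument
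appears to miss (see Remark \ref{gap}).

\begin{theorem}\label{three}
Let $X,Z$ be threefolds of general type with $K_X,K_Z$ nef and $p_g(Z)\ge2$.
Put $h=h^0(2K_X)+h^0(\Omega_X^2)-p_g(X)+1$. Then
$$
\begin{aligned}
m(X,Z)&\le K_X^3\,(50h)^{20h}\,P(2\rho,2b_3(X))\\
&\le 4\cdot9^2h^2K_X^3\,P(36\sqrt2\,h,20h+6)\,P(4\sqrt2\,\rho,2b_3(X)).
\end{aligned}
$$
\end{theorem}

The auxiliary estimate for surfaces in terms of $\chi(\mathcal O_X)$,
\cite[Corollary 1.3]{NP}, is neither used nor reproved here.

\section{Notations and preliminaries}

\subsection{Notations}

From now on $X,Z$ are $n$-dimensional varieties of general type with $K_X,K_Z$
nef, and $M(X,Z)\ne\emptyset$. We write $M_r(X,Z)$ for the set of maps of
degree $r$. For a non-empty set $S\subset M(X,Z)$, let
$$
A(S)=\{\alpha\in H^0(K_Z)\mid f^*\alpha=g^*\alpha\text{ for all }f,g\in S\}.
$$
The polynomial $P(a,e)$ in $a$ has non-negative coefficients and leading term
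$2ea^{e-1}$. For $a\ge1$ it increases with $e$, and $P(a,e)^2\le P(a,2e)$.

\subsection{Degree of rational maps}\label{degree}

Let $f\in M_r(X,Z)$. Choose a birational morphism $\pi:X'\to X$ such that
$f'=f\circ\pi$ is a morphism. The ramification divisor $K_{X'}-f'^*K_Z$ is
effective, so
$$
K_X^n=\vol(K_{X'})\ge\vol(f'^*K_Z)=rK_Z^n .
$$
Thus $1\le r\le\rho\le K_X^n$.

\subsection{Hodge structures and morphisms}

For $Y=X$ or $Z$, let $T_Y\subset H^n(Y,\mathbb Q)$ be the smallest Hodge
substructure whose complexification contains $H^{n,0}(Y)$. Its integral classes
form the \emph{transcendental lattice} $\Lambda_Y$. By minimality $T_Y$ lies in
the primitive cohomology; in particular $\tau=\dim T_X\le b_2(X)-1$ when $n=2$.
By the Hodge--Riemann relations, $(a,b)=\pm\int_Ya\cup Cb$ is a Euclidean
product on $T_Y\otimes\mathbb R$. Here $C$ is the Weil operator and the sign
depends only on $n$. For Hodge substructures $N,N'$ of $T_Y$,
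\begin{equation}\label{strict}
N\subsetneq N'\quad\Longrightarrow\quad N^{n,0}\subsetneq N'^{\,n,0},
\end{equation}
since otherwise $N\oplus N'^\perp$ would contradict the minimality of $T_Y$.

With $f,\pi,f'$ as in \ref{degree}, put $f^*=\pi_*f'^*$ and $f_*=f'_*\pi^*$.
These are morphisms of integral Hodge structures. The preimage of $T_X$ under
$f^*$ is a substructure containing $H^{n,0}(Z)$, so
$f^*\Lambda_Z\subset\Lambda_X$. In the same way $f_*\Lambda_X\subset\Lambda_Z$.
The two maps are adjoint by the projection formula. Moreover $f_*f^*-r$
vanishes on $H^{n,0}(Z)$, and hence on $T_Z$. Therefore
\begin{equation}\label{norms}
(f^*a,f^*b)=r\,(a,b),\qquad \|f_*v\|\le\sqrt r\,\|v\|
\qquad(a,b\in T_Z,\ v\in T_X).
\end{equation}

\subsection{General fibres}\label{fibres}

Let $S\subset M(X,Z)$ be finite and non-empty, and let $0\le j<n$. Suppose that
$\alpha_0,\dots,\alpha_j\in A(S)$ are non-zero and that the ratios
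$\alpha_1/\alpha_0,\dots,\alpha_j/\alpha_0$ are algebraically independent. Put
$\omega_i=f^*\alpha_i$ for $f\in S$. Choose birational morphisms
$\pi:X'\to X$ and $\pi_Z:Z'\to Z$ such that
$$
\psi=(\omega_0:\dots:\omega_j):X'\to\mathbb P^j,\qquad
\psi_Z=(\alpha_0:\dots:\alpha_j):Z'\to\mathbb P^j
$$
are morphisms, and such that $\pi$ is an isomorphism over $\{\omega_0\ne0\}$.
Then $\psi_Z\circ f=\psi$ for all $f\in S$. Let $F\subset X'$ and
$G\subset Z'$ be the fibres over a general point. They are smooth and may be
disconnected. Let $t_1,\dots,t_j$ be the affine coordinates of $\mathbb P^j$,
so that $\omega_i=t_i\omega_0$, and put $dt=dt_1\wedge\dots\wedge dt_j$.
Adjunction gives holomorphic forms of top degree
$$
\eta=(\pi^*\omega_0/dt)|_F,\qquad \theta=(\pi_Z^*\alpha_0/dt)|_G .
$$
(For $j=0$ we take $F=X$, $G=Z$ and $dt=1$.) We use three standard facts.
\begin{enumerate}
\item[a)] The components of $F$ and $G$ are of general type, and $\eta,\theta$
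do not vanish identically on any of them.
\item[b)] Each $f\in S$ restricts to a generically finite map
$F\dashrightarrow G$ with dense image, and $f^*\theta=\eta$. The restriction to
any one component of $F$ determines $f$ within $S$.
\item[c)] $(\pi^*K_X)^{n-j}\cdot F\le K_X^n$ and
$(\pi_Z^*K_Z)^{n-j}\cdot G\le K_Z^n$.
\end{enumerate}
Indeed, every component of a general fibre meets any dense open set fixed in
advance. So big divisors stay big on it and non-zero forms stay non-zero, which
gives a). For b), take an open set on which the maps of $S$ are defined, are
\'etale and have pairwise different values, and take also its images in $Z'$.
For c), the divisors $L=\pi^*K_X$ and $H=\psi^*\mathcal O(1)$ are nef and $L-H$
is effective. Hence $L^n\ge L^{n-1}H\ge\dots\ge L^{n-j}H^j$, and likewise
on $Z'$.

\section{Splitting lemma}

\begin{lemma}\label{split}
Let $S\subset M_r(X,Z)$ be non-empty, with $A(S)\ne H^0(K_Z)$. Then $S$ is a
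union of at most $P(2r,\tau)$ subsets $S'$ with $A(S')\supsetneq A(S)$.
\end{lemma}

\begin{proof}
Let $N\subset T_Z$ be the Hodge substructure on which all the $f^*$, $f\in S$,
agree. Then $N^{n,0}=A(S)$, so $N\ne T_Z$. Choose $a\in\Lambda_Z\setminus N$ of
least norm, and divide $S$ according to the value of $f^*a$. The maps in one
part $S'$ agree on $N$ and on $a$, so $A(S')\supsetneq A(S)$ by \eqref{strict}.

To count the parts, suppose that $f,g\in S$ and $v=f^*a-g^*a\ne0$. By
\eqref{norms},
$$
\begin{aligned}
(f_*v,a)&=(v,f^*a)=\tfrac12\|v\|^2\ne0,\\
(f_*v,b)&=(f^*a,f^*b)-(g^*a,g^*b)=0\qquad\text{for all } b\in N .
\end{aligned}
$$
The lattice vector $f_*v$ is thus non-zero and orthogonal to $N$. So it lies
outside $N$, and
$$
\|a\|\le\|f_*v\|\le\sqrt r\,\|v\| .
$$
After scaling by $2\sqrt r/\|a\|$, the distinct vectors $f^*a$ have norm $2r$
and mutual distances at least $2$. The open unit balls around them in
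$T_X\otimes\mathbb R\cong\mathbb R^\tau$ are disjoint and lie between the
spheres of radii $2r-1$ and $2r+1$. Comparing volumes, there are at most
$P(2r,\tau)$ of them.
\end{proof}

Start from the sets $M_r(X,Z)$ with $r\le\rho$, and split every set $S$ for
which $\dim A(S)<k$. This ends after at most $k$ rounds, and gives:

\begin{corollary}\label{classes}
For $1\le k\le p_g(Z)$, the set $M(X,Z)$ is a union of at most
$\rho\,P(2\rho,\tau)^k$ subsets $S$ with $\dim A(S)\ge k$.
\end{corollary}

\section{Geometric lemma}

\subsection{Maps which agree on $n$ forms}

\begin{lemma}\label{geom}
Let $S\subset M(X,Z)$. Suppose that $A(S)$ contains non-zero forms
$\alpha_0,\dots,\alpha_{n-1}$ such that
$\alpha_1/\alpha_0,\dots,\alpha_{n-1}/\alpha_0$ are algebraically independent.
Then
$$
\#S\le(n+1)K_X^n .
$$
\end{lemma}

\begin{proof}
It is enough to treat finite sets $S$. Apply \ref{fibres} with $j=n-1$. Then
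$F$ and $G$ are curves, and each $f\in S$ gives a finite surjective morphism
$F\to G$.

We begin with Tanabe's count. The components of $G$ have genus at least $2$, so
$\theta$ has a zero $z$. Take a local coordinate $w$ centred at $z$ with
$\theta=d(w^e)$, $e\ge2$. Every $f\in S$ sends some point $x\in F$ to $z$, and
then $(w\circ f)^e$ is the local primitive of $\eta$ which vanishes at $x$.
Hence $\ord_x\eta+1\ge e\ge 2$. For a given $x$ this leaves at most $e$
possibilities for the germ of $w\circ f$, and the germ determines $f$ by
\ref{fibres}\,b). Therefore
\begin{equation}\label{count}
\#S\le\sum_{x\in F,\ \eta(x)=0}(\ord_x\eta+1).
\end{equation}

Now fix a zero $x$ of $\eta$. Near $\pi(x)$ write $\omega_i=s_i\,\Omega$, where
$\Omega$ is a local generator of $K_X$, and put
$\mu_x=\ord_x(s_0\circ\pi|_F)$. We have $\mu_x>0$: otherwise $\pi$ is an
isomorphism near $x$ and $\pi^*\omega_0$ does not vanish at $x$, so neither
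does $\eta$. Define a holomorphic function $J$ near $\pi(x)$ by
$ds_0\wedge\dots\wedge ds_{n-1}=J\,\Omega$. Since $s_i=t_is_0$, this gives
$J\omega_0=s_0^n\,ds_0\wedge dt$. Pulling back by $\pi$ and dividing by $dt$,
we find
\begin{equation}\label{jac}
J\,\eta=s_0^n\,ds_0\qquad\text{on $F$, near $x$.}
\end{equation}
The right-hand side has order $(n+1)\mu_x-1$, so
$\ord_x\eta+1\le(n+1)\mu_x$. The $\mu_x$ are local intersection numbers of $F$
with the pull-back of the divisor of $\omega_0$. So \eqref{count} and
\ref{fibres}\,c) give
$$
\#S\le(n+1)\,\pi^*K_X\cdot F\le(n+1)K_X^n .
$$
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{np}}

The hypothesis gives $p_g(Z)\ge n$, so $k\le p_g(Z)$. Let $S$ be one of the
subsets in Corollary \ref{classes}. If $n=1$, then $A(S)$ contains a non-zero
form. If $n=2$, it contains two independent forms, and their ratio is
non-constant. If $n\ge3$, then $A(S)=H^0(K_Z)$, and the ratios of these forms
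generate a field of transcendence degree at least $n-1$. In all cases Lemma
\ref{geom} applies to $S$. This proves Theorem \ref{main}.

Part a) of the corollary is the case $n=1$, where $\deg K_X=2g(X)-2$ and
$\tau=2g(X)$. For b), use $\rho\le K_X^2$ and
$P(2\rho,\tau)^2\le P(2\rho,2b_2(X)-2)$. For c), use $n+1\le2n$,
$\rho\le K_X^n$, $P(2\rho,\tau)\le(2\rho+1)^{b_n(X)}$ and
$k\le p_g(Z)\le b_n(Z)/2$. \qed

\section{Threefolds}

On a threefold, two forms only give a fibration in surfaces. We must therefore
count the maps between two surfaces with a prescribed pull-back of one
$2$-form.

\begin{remark}\label{gap}
In \cite[Proposition 5.3]{NP} the bicanonical hypothesis is used to conclude
that the components of $G$ have $p_g\ge2$, so that the theorem on surfaces
applies. This can fail. Take $Z=W\times B$, where $W$ is a minimal surface of
general type with $p_g(W)=1$ and $B$ is a curve of genus $2$. Then $p_g(Z)=2$
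and $\dim\varphi_{|2K_Z|}(Z)\ge2$, but $G$ consists of two copies of $W$. The
next lemma needs only $p_g\ge1$.
\end{remark}

\subsection{Maps of surfaces which agree on one form}

Write $p_2=h^0(2K)$. For a minimal surface of general type,
$p_2=K^2+\chi(\mathcal O)$, and both terms are positive. We use Xiao's theorem:
the bicanonical map of such a surface is generically finite if $p_2>2$
(\cite[Theorem 1]{Xi}; see also \cite{CV}). The proof below combines a
compactness argument in the manner of \cite{KO} with B\'ezout's theorem, which
is also used to count maps in \cite[\S1]{BD}.

\begin{lemma}\label{oneform}
Let $V,W$ be minimal surfaces of general type, with non-zero holomorphic
$2$-forms $\eta,\theta$. The number of $f\in M(V,W)$ with $f^*\theta=\eta$ is
at most $(12K_V^2)^{2p_2(V)+1}$.
\end{lemma}

\begin{proof}
We may assume that such a map exists, so that $K_W^2\le K_V^2$. We have
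$p_2(W)>2$. Otherwise $K_W^2=\chi(\mathcal O_W)=1$, so $q(W)=p_g(W)>0$, and an
\'etale cover of degree $7$ violates Noether's inequality $K^2\ge2\chi-6$. By
Xiao's theorem there are algebraically independent functions
$u_1,u_2\in\theta^{-2}H^0(2K_W)$. Note that
$[\mathbb C(W):\mathbb C(u_1,u_2)]\le(2K_W)^2$.

Put $u_3=du_1\wedge du_2/\theta$. This function is regular where $\theta\ne0$.
Along a curve on which $\theta$ vanishes to order $m\ge1$, its pole has order
at most $(4m+1)+m\le6m$. Hence $u_3\in\theta^{-6}H^0(6K_W)$. Let $\Phi$ be the
irreducible polynomial with $\Phi(u_1,u_2,u_3)=0$, and let $d$ be its degree
for the weights $1,1,3$. The polynomials of weighted degree at most $l$, taken
modulo $\Phi$, form a space of dimension $\sim dl^2/6$ as $l\to\infty$. This
space embeds in $H^0(2lK_W)$, which has dimension $\sim2l^2K_W^2$. Thus
$d\le12K_W^2$.

Let $E=\eta^{-2}H^0(2K_V)$. For $(U_1,U_2)\in E^2$ put
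$U_3=dU_1\wedge dU_2/\eta$. The condition $\Phi(U_1,U_2,U_3)=0$ defines an
algebraic set $Y\subset E^2$. Since $U_3$ is bilinear in $(U_1,U_2)$, the
equations of $Y$ have degree at most $d$. Let $Y^0\subset Y$ be the open subset
where $U_3\not\equiv0$. Each of our maps gives a point
$(f^*u_1,f^*u_2)\in Y^0$. At most $4K_W^2$ maps give the same point, because
they extend the same embedding of $\mathbb C(u_1,u_2)$ in $\mathbb C(V)$.

We claim that $Y^0$ is finite. Let $W_0$ be a surface with function field
$\mathbb C(u_1,u_2,u_3)$. The rational form $\theta_0=du_1\wedge du_2/u_3$ on
$W_0$ pulls back to $\theta$ on $W$. A point of $Y^0$ defines a dominant map
$V\dashrightarrow W_0$ which pulls back $u_i$ to $U_i$ and $\theta_0$ to
$\eta$. Pulling back multiplies all integrals by the degree, so for $i=1,2$
$$
\frac{\int_V|U_i|\,|\eta|^2}{\int_V|\eta|^2}
=\frac{\int_{W_0}|u_i|\,|\theta_0|^2}{\int_{W_0}|\theta_0|^2}
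=\frac{\int_W|u_i|\,|\theta|^2}{\int_W|\theta|^2}.
$$
The integrals on $W$, and hence all of them, are finite because $\theta$ and
$u_i\theta^2$ are holomorphic. Now $U\mapsto\int_V|U|\,|\eta|^2$ is a norm on
$E$. So $Y^0$ is a bounded, locally closed algebraic subset of $E^2$, and is
therefore finite.

The points of $Y^0$ are thus isolated in $Y$. By B\'ezout's theorem, equations
of degree at most $d$ in $\mathbb C^N$ have at most $d^N$ isolated solutions.
So the number of maps is at most $4K_W^2(12K_W^2)^{2p_2(V)}$.
\end{proof}

\subsection{Proof of Theorem \ref{three}}

Let $S\subset M(X,Z)$ be finite with $\dim A(S)\ge2$, and apply \ref{fibres}
with $j=1$. The divisor $\pi_Z^*K_Z$ is nef and big on each component of $G$,
so $G$ has at most $K_Z^3$ components by \ref{fibres}\,c). Fix a component
$F_1$ of $F$, with minimal model $V$. Restricting the maps to $F_1$ and using
Lemma \ref{oneform}, we get
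\begin{equation}\label{class3}
\#S\le K_Z^3\,(12K_V^2)^{2p_2(V)+1}.
\end{equation}

It remains to bound the invariants of $V$ in terms of $h$. As in \cite{NP}, the
adjunction sequence of $F_1\subset X'$ and the effectivity of $K_{X'}-F_1$ give
$$
p_g(V)\le h^0(2K_X)-p_g(X)+h^1(K_X)=h-1 .
$$
Hence $\chi(\mathcal O_V)\le h$.

Next, let $\Sigma=\pi(F_1)$, and let $\nu:V'\to\Sigma$ be the minimal
resolution of its normalization. The divisor $\nu^*(K_X+\Sigma)-K_{V'}$ is
effective, since the conductor is effective and the resolution is minimal. Also
$\nu^*(K_X-\Sigma)$ is effective, since $\Sigma$ has multiplicity one in a
member of our pencil of canonical divisors. So, by \ref{fibres}\,c),
$$
K_V^2=\vol(K_{V'})\le4K_X^2\cdot\Sigma\le4K_X^3 .
$$

Riemann--Roch and Kawamata--Viehweg vanishing give
$h^0(2K_X)=\frac12K_X^3+3\chi(K_X)$. Miyaoka's inequality
$K_X^3\le72\chi(K_X)$ for smooth threefolds with $K_X$ nef and big \cite{Mi}
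gives $\chi(K_X)\ge1$. Thus
$$
h=h^0(2K_X)-\chi(K_X)+q(X)\ge\tfrac12K_X^3+2 .
$$
It follows that $h\ge3$, $K_V^2\le8(h-2)$ and $p_2(V)\le9h-16$. Now
\eqref{class3} yields
$$
\#S\le K_Z^3\,\bigl(96(h-2)\bigr)^{18h}\le K_Z^3\,(50h)^{20h}.
$$
For the last step, note that $96(h-2)\le80h\le(50h)^{10/9}$ if $3\le h\le10$,
and that $100h\le(50h)^{10/9}$ if $h\ge11$.

Corollary \ref{classes} with $k=2$ now gives the first inequality of the
theorem, because $\rho K_Z^3=K_X^3$ and
$P(2\rho,\tau)^2\le P(2\rho,2b_3(X))$. The second follows from
$P(a,e)\ge a^{e-1}$ and $36\sqrt2>50$. \qed

\end{document}
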